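# A short disproof of the Partitionability Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval, Goeckner, Klivans and Martin showed that a Cohen–Macaulay simplicial complex, even a constructible one of dimension 3, need not be partitionable. We give a simpler, self-contained proof with a smaller example, on 12 vertices. A block of five tetrahedra must own one of two specified vertices in any partitioning, and we make five such blocks compete for four vertices. As supplements, we construct a non-partitionable 3-ball and a non-partitionable 3-sphere.

## 1. Introduction

Stanley [10] conjectured that every Cohen–Macaulay complex is partitionable. Garsia [3] made the same conjecture for order complexes.

**Previous results.** Duval, Goeckner, Klivans and Martin [2] disproved Stanley's conjecture with an infinite family of constructible 3-dimensional complexes. They find a relative complex with 14 facets inside Ziegler's non-shellable ball [12], shell its closure, show by a chain of forced choices that it is not partitionable, and glue copies of it. Their smallest example has 16 vertices and 42 facets. Juhnke-Kubitzke and Venturello [6] subdivided it to get a balanced example with 22 vertices, at the cost of a longer case analysis. Woodroofe [11, §6], writing in October 2026, cites the 42-facet example and remarks that such complexes seem difficult to construct. We know of no simpler proof or smaller example than those of [2].

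**What is new.** We prove the theorem of [2] in the following form.

**Theorem 1.** *For every $n\ge4$ there is an explicit 3-dimensional simplicial complex $\Delta_n$, with $3n$ vertices and $13n-21$ facets, that is constructible, hence Cohen–Macaulay over every field, but not partitionable. In particular, $\Delta_4$ has 12 vertices and 31 facets.*

The whole proof is Section 3. It uses no non-shellable ball, no relative complexes and no homology, and the only list to inspect has five tetrahedra.

These five tetrahedra already appear in [2, Remark 3.6], as a small relative example to which the gluing theorem of that paper does not apply. The use of the pigeonhole principle also comes from [2], as does the last step in the proof of our Lemma 3. The new observation is that this block must own one of two particular *vertices*. It can therefore be placed on the edges of a graph with more edges than vertices.

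Section 4 recovers the consequence for Stanley depth. Sections 5 and 6, which are not needed for Theorem 1, prove the following.

**Theorem 2.**

(a) *There is a constructible, non-partitionable simplicial 3-ball with 17 vertices.*

(b) *There is a non-partitionable simplicial 3-sphere.*

Part (a) answers [2, Question 4.1]. To our knowledge both parts are new. We do not claim that our examples are minimal, and we do not settle the conjecture in dimension 2.

## 2. Definitions

Complexes are finite and contain the empty face. We write faces as words, so $xy=\{x,y\}$.

A *partitioning* of a pure complex is a partition of its faces into intervals $[R_F,F]=\{\sigma:R_F\subseteq\sigma\subseteq F\}$, one for each facet $F$. We say that $F$ *owns* the faces in its interval. Every face has exactly one owner, which contains it. Moreover:

- If $F$ owns $\sigma$, then it owns every face between $\sigma$ and $F$.
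- If $F$ owns $\sigma$ and $\tau$, then it owns $\sigma\cap\tau$.

A $d$-dimensional complex is *constructible* if it is a simplex, or if it is a union $K\cup L$ where $K$, $L$ and $K\cap L$ are constructible of dimensions $d$, $d$ and $d-1$. For example, a strip of triangles, each meeting the earlier ones in a single edge, is constructible. Hence so is a union of tetrahedra, each meeting the earlier ones in one or two triangles.

It is standard that constructible complexes are Cohen–Macaulay over every field $\Bbbk$. This follows by induction from the depth lemma and the exact sequence of Stanley–Reisner rings
$$0\to\Bbbk[K\cup L]\to\Bbbk[K]\oplus\Bbbk[L]\to\Bbbk[K\cap L]\to0.$$

## 3. Proof of Theorem 1

### The block

The *block* $X$ has vertices $x,y,z,x',y',z'$ and facets
$$M=xyx'y',\qquad F_1=xy'z'x',\quad F_2=xy'z'y,\qquad F_1'=x'yzx,\quad F_2'=x'yzy'.$$
It is symmetric under exchanging primed and unprimed letters.

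**Lemma 3.** *Let $X$ be a subcomplex of a pure 3-dimensional complex $\Delta$. Suppose that the edges $xy'$, $xz'$, $x'y$, $x'z$ lie in no facet of $\Delta$ outside $X$. Then in every partitioning of $\Delta$, some facet of $X$ owns $x$ or $x'$.*

*Proof.* If $M$ owns both $xy'$ and $x'y$, then it owns their intersection $\emptyset$, and hence it owns $x$.

Otherwise, by symmetry, we may assume that $M$ does not own $xy'$. Then each of $xy'$ and $xz'$ is owned by $F_1$ or $F_2$. Both of these facets contain $xy'z'$, so the owners of the two edges both own $xy'z'$. They are therefore the same facet, and it owns $xy'\cap xz'=x$. ∎

### The complex

Take vertices $x_i,y_i,z_i$ for $1\le i\le n$. Let $\Delta_n$ be the union of the following complexes.

- The *base* $B$, with facets $y_1y_2y_kz_\ell$ for $3\le k\le n$ and $\ell\in\{1,2,k\}$.
- For each of the $2n-3$ pairs $i<j$ with $i\le2$, the block $X_{ij}$ given by
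$$(x,y,z,x',y',z')=(x_i,y_i,z_i,x_j,y_j,z_j).$$

There are $3(n-2)+5(2n-3)=13n-21$ facets. The base contains no $x$-vertex, and $X_{ij}$ is the only block that involves both $i$ and $j$. Hence:

> $(*)$ A face of $X_{ij}$ that involves both indices and contains $x_i$ or $x_j$ lies neither in $B$ nor in another block.

### It is not partitionable

By $(*)$, distinct blocks share no facet, and Lemma 3 applies to each block. In a partitioning, each of the $2n-3$ blocks would therefore contain the owner of one of $x_1,\dots,x_n$. This is impossible, because $2n-3>n$.

### It is constructible

The base is the join of the edge $y_1y_2$ with the connected graph whose edges are the $y_kz_\ell$. List these edges so that every initial segment is connected. Then each tetrahedron of $B$ meets the earlier ones in one or two triangles, so $B$ is constructible.

The block is constructible for the same reason. In the order $M,F_1,F_2,F_1',F_2'$, the successive intersections are generated by
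$$xx'y';\qquad xyy',\ xy'z';\qquad xx'y;\qquad x'yy',\ x'yz. \tag{1}$$

Now add the blocks to $B$ one at a time. The faces of $X_{ij}$ not covered by $(*)$ are those with a single index or with no $x$-vertex. They form the strip $S_{ij}$ with triangles
$$x_iy_iz_i,\qquad z_iy_iy_j,\qquad y_iy_jz_j,\qquad y_jz_jx_j. \tag{2}$$
The two middle triangles lie in $B$, because $\{i,j\}\subseteq\{1,2,k\}$ for some $k\ge3$. If an earlier block involves $i$, then the whole first triangle is already present. If not, then $x_i$ is a new vertex. The same holds for $j$ and the last triangle.

So $X_{ij}$ meets the complex built so far in a strip of two, three or four triangles, which is constructible of dimension 2. By induction, $\Delta_n$ is constructible. This proves Theorem 1. ∎

## 4. Stanley depth

Herzog, Soleyman Jahan and Yassemi [5, Corollary 4.5] proved that a Cohen–Macaulay complex $\Delta$ satisfies $\operatorname{sdepth}\Bbbk[\Delta]\ge\operatorname{depth}\Bbbk[\Delta]$ if and only if it is partitionable. So, as in [2], Theorem 1 also disproves Stanley's Depth Conjecture, now with 12 variables. (See [4] for background.) The exact value, which for the example of [2] was found by computer, is easy to see here.

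**Corollary 4.** $\operatorname{sdepth}\Bbbk[\Delta_n]=3<4=\operatorname{depth}\Bbbk[\Delta_n]$.

*Proof.* It remains to show that the Stanley depth is at least 3. A partition of the faces into intervals $[R,T]$ gives a Stanley decomposition with summands $\big(\prod_{v\in R}v\big)\Bbbk[T]$. So we need such a partition with all $|T|\ge3$.

The above ordering of the facets of $B$ is a shelling, so it gives a partitioning of $B$. Add the intervals $[x_i,\,x_iy_iz_i]$. The faces left over form the disjoint sets $X_{ij}\setminus S_{ij}$. In each of these, pair the five edges $xy',xz',x'y,x'z,xx'$ with the triangles $xyy',xy'z',x'yy',x'yz,xx'y$, respectively. All remaining faces have at least three vertices and can be taken as singleton intervals. ∎

## 5. A non-partitionable ball

To prove Theorem 2(a), we keep the block and change the base.

Take the cuboctahedron with vertices $v_{ik}=e_i-e_k\in\mathbb R^4$ for $i\ne k$. Its faces include the four disjoint triangles $T_i=\{v_{ik}:k\ne i\}$. It has one square for each pair $i<j$, namely
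$$Q_{ij}=(v_{ik},v_{il},v_{jl},v_{jk}),\qquad\text{where }\{i,j,k,l\}=\{1,2,3,4\}.$$
Divide each square by either diagonal, and cone the resulting 2-sphere from the centre. Then attach a tetrahedron with a new apex $x_i$ to each $T_i$. Since 2-spheres are shellable, the result is a constructible 3-ball $B$ with 17 vertices.

Define the block $X_{ij}$ as follows. Put $x=x_i$ and $x'=x_j$. Let $y\in T_i$ and $y'\in T_j$ be the ends of the chosen diagonal of $Q_{ij}$, and let $z\in T_i$ and $z'\in T_j$ be its other two corners. Let $\Gamma$ be the union of $B$ and any five of these six blocks.

Give the index $i$ to $x_i$ and to the vertices of $T_i$. All neighbours of $x_i$ in $B$ have index $i$, so $(*)$ holds again. By Lemma 3, in a partitioning each of the five blocks would contain the owner of one of $x_1,\dots,x_4$. Hence $\Gamma$ is not partitionable.

The strip $S_{ij}$, with triangles $xyz$, $zyy'$, $yy'z'$, $y'z'x'$, lies in $\partial B$. By $(*)$, each block is attached exactly along its strip, so $\Gamma$ is constructible.

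Finally, two PL 3-balls whose intersection is a disc in the boundary of each have a 3-ball as their union [9, Chapter 3]. By (1), it follows that $X$ is a ball. Each triangle of its strip lies in only one facet of $X$, so the strip is a disc in $\partial X$. Different strips share no triangle, because they use different squares and each edge of $T_i$ lies in only one square. So each strip is still in the boundary when its block is attached, and $\Gamma$ is a ball. ∎

## 6. A non-partitionable sphere

Lemma 3 uses edges that lie in only two facets, so it cannot be applied in a sphere. For Theorem 2(b) we use the same kind of count with a different block. We need two known results.

The first is a theorem of Adiprasito and Patáková [1, Theorem 2]: *if a finite simplicial complex $W$ has a PL embedding in a PL manifold, then some triangulation of that manifold contains $W$ as a subcomplex.*

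The second is that the following 21 tetrahedra form a 3-ball $Z$ (Ziegler [12, §4]; the list is reproduced in [2]):
$$\begin{array}{llllllll}
013|2&015|2&037|2&056|2&067|2&137|4&157|4&248|3\\
249|1&268|3&269|1&489|1&569|1&578|4&589|1&678|3\\
1234&1256&1458&2367&3478
\end{array}$$
The boundary triangles are exactly the sixteen triples before the bars. Thus all ten vertices lie on the boundary, and no facet has two boundary triangles.

The next lemma is an Euler characteristic count, in the spirit of those used for taut ideal triangulations [7].

**Lemma 5.** *If $Z$ is a subcomplex of a partitioned simplicial 3-sphere, then $|R_F|\ne2$ for some facet $F$ of $Z$.*

*Proof.* Give each face $\sigma\in Z\setminus\partial Z$ the weight $(-1)^{|\sigma|}$, and give all other faces weight 0. The total weight is $\chi(\partial Z)-\chi(Z)=1$. The interior of $Z$ is open in the sphere, so interior faces of $Z$ are owned by facets of $Z$. Hence some facet $F$ of $Z$ has an interval of positive weight.

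Suppose that $|R_F|=2$. Then the interval consists of an edge, two triangles and $F$. If the edge is interior, then so are both triangles, and the weight is $1-2+1=0$. If the edge is on the boundary, then at least one of the two triangles is still interior, and the weight is at most $-1+1=0$. Both cases are contradictions. ∎

*Proof of Theorem 2(b).* For $a,b\in\mathbb F_{23}$, let $Z_{a,b}$ be the copy of $Z$ in which each vertex $t\in\{0,\dots,9\}$ is renamed $(t,at+b)$. These 529 copies pairwise share at most one vertex. Their union $W$ has 230 vertices.

We first embed $W$ in $\mathbb R^3$. Place its vertices, together with one centre for each copy, in general position. Join each centre by segments to the ten vertices of its copy. These segments meet only at common endpoints. Thicken each of the resulting stars to a PL ball, made of a small polytope around the centre and ten thin pyramids whose tips are the ten vertices. If the pyramids are thin enough, these balls meet only at common tips.

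A PL homeomorphism of the 2-sphere can carry any ordered ten distinct points to any other ten, and it extends over the ball by coning. Since all vertices of $Z$ are on its boundary, each $Z_{a,b}$ can therefore be mapped PL homeomorphically onto its ball, with every vertex going to the correct tip. These maps form a PL embedding of $W$ in $\mathbb R^3\subset S^3$. By [1], some simplicial 3-sphere $\Sigma$ contains $W$.

Suppose that $\Sigma$ has a partitioning. By Lemma 5, each $Z_{a,b}$ has a facet $F$ and a vertex $v\in F$ such that
$$\text{(i)}\ \ R_F\subseteq\{v\}\qquad\text{or}\qquad\text{(ii)}\ \ R_F\cup\{v\}=F.$$
Fix a vertex $v$. Exactly one facet containing $v$ satisfies (i), namely the owner of $v$.

Exactly one satisfies (ii) as well. Indeed, the link of $v$ is a 2-sphere (as in any triangulated closed 3-manifold [8]), so $\sum_{\sigma\ni v}(-1)^{|\sigma|}=1$. The faces containing $v$ are partitioned by the intervals $[R_F\cup\{v\},F]$ with $F\ni v$. Such an interval contributes 1 to the sum if (ii) holds, and 0 otherwise.

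The copies share no facets, so $529\le2\cdot230$, which is false. Hence $\Sigma$ is not partitionable. ∎

## References

1. K. Adiprasito and Z. Patáková, *A higher-dimensional version of Fáry's theorem*, Bull. Lond. Math. Soc. (2025); arXiv:2404.12265.
2. A. M. Duval, B. Goeckner, C. J. Klivans and J. L. Martin, *A non-partitionable Cohen–Macaulay simplicial complex*, Adv. Math. 299 (2016), 381–395; arXiv:1504.04279.
3. A. M. Garsia, *Combinatorial methods in the theory of Cohen–Macaulay rings*, Adv. Math. 38 (1980), 229–266.
4. J. Herzog, *A survey on Stanley depth*, in: Monomial Ideals, Computations and Applications, Lecture Notes in Math. 2083, Springer, 2013, 3–45.
5. J. Herzog, A. Soleyman Jahan and S. Yassemi, *Stanley decompositions and partitionable simplicial complexes*, J. Algebraic Combin. 27 (2008), 113–125.
6. M. Juhnke-Kubitzke and L. Venturello, *A balanced non-partitionable Cohen–Macaulay complex*, Algebr. Comb. 2 (2019), 1149–1157.
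7. M. Lackenby, *Taut ideal triangulations of 3-manifolds*, Geom. Topol. 4 (2000), 369–395.
8. E. E. Moise, *Geometric Topology in Dimensions 2 and 3*, Springer, 1977.
9. C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
10. R. P. Stanley, *Balanced Cohen–Macaulay complexes*, Trans. Amer. Math. Soc. 249 (1979), 139–157.
11. R. Woodroofe, *Partitionability is NP-complete*, arXiv:2610.27083 (2026).
12. G. M. Ziegler, *Shelling polyhedral 3-balls and 4-polytopes*, Discrete Comput. Geom. 19 (1998), 159–174.
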